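\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuity estimates for Dyson Brownian motions]{An elementary proof of the sharp continuity estimates for Dyson Brownian motions and log-concave line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu used optimal transport to prove that the centered curves of a $\beta$-Dyson Brownian motion with $\beta\geq 2$, and of any limit of log-concave perturbations of Brownian motions or bridges, obey the same continuity estimates as one Brownian motion. We give a short and self-contained proof of the full result. It uses no transport. Its two main steps take place on the real line: one compares the lengths of three intervals, and the other compares a convex function with a chord.
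\end{abstract}

\maketitle

\section{Introduction}

Let $\W^N=\{x\in\R^N: x_1>\dots>x_N\}$, and let $B_1,\dots,B_N$ be independent standard Brownian motions. The $\beta$-Dyson Brownian motion is defined by the equations
\begin{equation}\label{equ:DBM}
dX_j(t)=\frac{\beta}{2}\sum_{i\neq j}\frac{dt}{X_j(t)-X_i(t)}+dB_j(t),\qquad 1\leq j\leq N.
\end{equation}
For $\beta\geq1$ and any starting point in the closure $\overline{\W}^N$, they have a unique continuous strong solution in $\overline{\W}^N$. Almost surely, it lies in $\W^N$ at all positive times \cite[Proposition 4.3.5]{AGZ}.

The purpose of this paper is to give an elementary proof of the following theorem. Here $N_p=\E|\cN|^p$, where $\cN$ is standard normal, and $\|z\|_{\alpha,[a,b]}$ is the supremum of $|z(t)-z(s)|/|t-s|^\alpha$ over distinct $s,t\in[a,b]$.

\begin{theorem}[{Wu \cite[Theorem 1.1]{Wu}}]\label{thm:1}
Let $\beta\geq2$, and let $X$ solve \eqref{equ:DBM} with $X(0)=x_*\in\overline{\W}^N$. Then each $X_j(t)$ is integrable, and every centered curve $\hat X_j(t)=X_j(t)-\E X_j(t)$ satisfies the following bounds.
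\begin{enumerate}[label=(\roman*)]
\item If $p\geq1$ and $s,t\geq0$, then $\E|\hat X_j(t)-\hat X_j(s)|^p\leq N_p|t-s|^{p/2}$.
\item If $0\leq a<b$ and $K\geq0$, then
\[
\PP\left(\sup_{s,t\in[a,b],\,s\neq t}\frac{|\hat X_j(t)-\hat X_j(s)|}{\sqrt{|t-s|\log(2(b-a)/|t-s|)}}>K\right)\leq C_1e^{-C_2K^2}.
\]
\item If $0\leq a<b$, $p>0$ and $\alpha\in(0,\frac12)$, then $\E\|\hat X_j\|_{\alpha,[a,b]}^p\leq C(\alpha,p)(b-a)^{p/2-\alpha p}$.
\end{enumerate}
The positive constants $C_1,C_2$ are universal, and $C(\alpha,p)$ depends on $\alpha$ and $p$ alone.
\end{theorem}

Wu's general result \cite[Theorem 2.8]{Wu} gives these bounds throughout a class $\LC$, made up of limits of Brownian motions or bridges reweighted by convex Hamiltonians. We prove that result too. Theorem~\ref{thm:2} establishes it for a class $\LC^+\supset\LC$, whose weaker hypotheses make the proof shorter.

\subsection{Motivation and Earlier Work}
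These estimates are useful because they do not depend on $N$ or $j$. They therefore survive scaling limits, and they apply to all curves of the Airy$_\beta$ ($\beta\geq2$), O'Connell--Yor and KPZ line ensembles \cite[Section 3]{Wu}. For the Airy line ensemble, a modulus of continuity with a constant depending on $j$ had been found by Dauvergne and Vir\'ag \cite{DV}. See \cite{DS} for a recent use of Theorem~\ref{thm:1}(ii).

The idea of viewing \eqref{equ:DBM} as a log-concave perturbation of Brownian motion is Wu's, and we keep it. The proof in \cite{Wu} first shows that the finite-dimensional marginals are log-concave perturbations of Gaussians. This uses a Cameron--Martin shift, a decomposition into bridges, Riemann sums and the Pr\'ekopa--Leindler theorem. It then applies Harg\'e's inequality \cite{Har}, which rests on Caffarelli's contraction theorem \cite{Caf}, and so on Brenier maps in arbitrary dimension. Parts (ii) and (iii) use a lemma of \cite{DV} and the Garsia--Rodemich--Rumsey inequality \cite{GRR}. This route also gives a multivariate comparison \cite[Proposition 2.9]{Wu}, which the two theorems do not require and which we do not reprove.

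For a single linear functional of a finite-dimensional Gaussian vector, the comparison behind (i) is the moment inequality of Brascamp and Lieb \cite[Theorem 5.1]{BL}. Hariya \cite{Hariya} extended it to Wiener space by way of the Bou\'e--Dupuis variational formula and an infinite-dimensional Pr\'ekopa theorem; see also \cite{FU}. Quoting such a result would import the main estimate, and we use none of the results just listed. Beyond basic probability, our inputs are the Hahn--Banach theorem and, for Theorem~\ref{thm:1}, the well-posedness of \eqref{equ:DBM} and Girsanov's theorem for a bounded drift.

\subsection{Idea of Proofs}
We follow one real random variable $\xi$ at a time, either $z_j(t)$ or $z_j(t)-z_j(s)$. We track one property of it: \emph{after adding any independent Gaussian noise, its density is log-concave relative to a Gaussian density of the appropriate variance}. The smoothed density at a point is the expectation of a bounded continuous function of $\xi$. The property therefore passes to distributional limits with no estimates at all, and it takes care of every approximation in the paper.

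To establish the property, we write the Hamiltonian as a supremum of affine functionals. A maximum of finitely many of them depends on a finite Gaussian vector, whose coordinates we integrate out one by one. No discretization of time or Markov property is involved, so motions and bridges are handled together. To use the property, we note that the smoothed density exceeds the Gaussian density with the same mean only on an interval. Subtracting from $|u-\E\xi|^p$ its chord over that interval gives (i). One dyadic sum then gives both (ii) and (iii). Finally, we condition the Dyson Brownian motion to stay in a compact convex subset of $\W^N$. This avoids any regularization of its singular potential.

The individual tools are classical, and our contribution is to arrange them so that nothing else is needed. Lemma~\ref{lem:integrate} is a one-variable case of Pr\'ekopa's theorem \cite{Pre}, with the usual proof by level sets (see \cite{Gar}). Reducing a moment comparison to one dimension in this way goes back to \cite{BL}. The chord argument is the crossing criterion of Karlin and Novikoff \cite{KN}, applied to relative log-concavity as in Whitt \cite{Whitt}. The stability of strong log-concavity under convolutions and limits is surveyed in \cite{SW}. The dyadic sum is standard chaining, in the spirit of \cite{GRR}.

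\subsection*{Notation}
A \emph{rectangle} is a set $R=\llbracket k,\ell\rrbracket\times[a,b]$, where $\llbracket k,\ell\rrbracket=\mathbb{Z}\cap[k,\ell]$. The continuous functions on $R$ form a separable Banach space $C(R)$ under the supremum norm. For $z\in C(R)$ we put $z_j(t)=z(j,t)$ and $z(t)=(z_k(t),\dots,z_\ell(t))$. A probability measure on $C(R)$ is \emph{Gaussian} if every continuous linear functional is normally distributed, possibly with variance zero. The centered normal density of variance $v>0$ is $\phi_v$. The variable $\cN$ is always independent of everything else.

\section{The class $\LC^+$ and the main result}\label{sec:2}

This section introduces $\LC^+$ and proves the continuity estimates for its members.

\begin{definition}\label{def:admissible}
A pair $(\gamma,\bH)$ is \emph{admissible} on a rectangle $R$ if
\begin{itemize}
\item $\gamma$ is a Gaussian measure on $C(R)$ with $\operatorname{Var}_\gamma(z_j(t)-z_j(s))\leq|t-s|$ for all $j,s,t$,
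\item $\bH:C(R)\to(-\infty,\infty]$ is convex and lower semicontinuous, and $\gamma(\bH<\infty)>0$.
\end{itemize}
In this case $\mu_{\gamma,\bH}$ denotes the normalization of $e^{-\bH}\gamma$ to a probability measure.
\end{definition}

By the Hahn--Banach theorem, a convex lower semicontinuous function is the supremum of its continuous affine minorants $A$ \cite[Chapter I, Proposition 3.1]{ET}. The open sets $\{(z,y):y<A(z)\}$ thus cover $\{(z,y):y<\bH(z)\}$. Since $C(R)\times\R$ is a separable metric space, countably many of them suffice. Hence
\begin{equation}\label{equ:sup}
\bH=\sup_{i\geq1}A_i,\qquad A_i \text{ continuous and affine}.
\end{equation}
In particular $e^{-\bH}\leq e^{-A_1}\in L^1(\gamma)$, so the normalization is possible.

\begin{definition}\label{def:LC}
Let $\Lambda\subset\mathbb{Z}$ and $I\subset\R$ be intervals, bounded or not. A random continuous function $\cL$ on $\Lambda\times I$ belongs to $\LC^+$ if there are admissible pairs $(\gamma_n,\bH_n)$ on rectangles $R_n$ such that each point of $\Lambda\times I$ lies in $R_n$ for large $n$, and the finite-dimensional distributions of $\mu_{\gamma_n,\bH_n}$ converge to those of $\cL$.
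\end{definition}

Wu's class $\LC$ is obtained by imposing three further restrictions. Each $\gamma_n$ is the law of independent standard Brownian motions or bridges, shifted by a deterministic continuous function. Each Hamiltonian has the form
\[
z\mapsto\sum_{i=1}^m f_i(z(t_i))+\int_a^bF(t,z(t))\,dt,
\]
with $f_i$ finite and convex, and $F$ continuous and convex in its second argument. Lastly, the laws converge weakly in the uniform topology on compact sets. Such measures satisfy the variance bound, and such Hamiltonians are convex and continuous on $C(R)$. Therefore $\LC\subset\LC^+$.

We now define the property to be tracked. For a real random variable $\xi$ and $\eps>0$, let
\[
\rho_{\xi,\eps}(u)=\E\,\phi_\eps(u-\xi).
\]
This is the density of $\xi+\sqrt\eps\,\cN$. It is positive and continuous.

\begin{definition}\label{def:S}
For $v\in[0,\infty]$, we write $\xi\in\cS(v)$ if the function
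\[
u\mapsto \exp\left(\frac{u^2}{2(v+\eps)}\right)\rho_{\xi,\eps}(u)
\]
is log-concave for every $\eps>0$. For $v=\infty$ the exponential factor is $1$.
\end{definition}

Clearly $\cS(v)\subset\cS(v')$ for $v\leq v'$. If $\xi_n\to\xi$ in distribution, then $\rho_{\xi_n,\eps}\to\rho_{\xi,\eps}$ pointwise, and pointwise limits preserve log-concavity. Thus
\begin{equation}\label{equ:closed}
\cS(v)\text{ is closed under convergence in distribution.}
\end{equation}

\begin{lemma}\label{lem:main}
Let $(\gamma,\bH)$ be admissible, and let $\lambda$ be a continuous linear functional with variance $v$ under $\gamma$. If $z$ has law $\mu_{\gamma,\bH}$, then $\lambda(z)\in\cS(v)$.
\end{lemma}

We prove this lemma at the end of the section. Here is the general theorem.

\begin{theorem}\label{thm:2}
Let $\cL\in\LC^+$ be defined on $\Lambda\times I$, and let $j\in\Lambda$. Then $\cL_j(t)$ is integrable for every $t\in I$, and $\hat\cL_j(t)=\cL_j(t)-\E\cL_j(t)$ satisfies the following bounds.
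\begin{enumerate}[label=(\roman*)]
\item If $p\geq1$ and $s,t\in I$, then $\E|\hat\cL_j(t)-\hat\cL_j(s)|^p\leq N_p|t-s|^{p/2}$.
\item If $a<b$ belong to $I$ and $K\geq0$, then
\[
\PP\left(\sup_{s,t\in[a,b],\,s\neq t}\frac{|\hat\cL_j(t)-\hat\cL_j(s)|}{\sqrt{|t-s|\log(2(b-a)/|t-s|)}}>K\right)\leq C_1e^{-C_2K^2}.
\]
\item If $a<b$ belong to $I$, $p>0$ and $\alpha\in(0,\frac12)$, then $\E\|\hat\cL_j\|_{\alpha,[a,b]}^p\leq C(\alpha,p)(b-a)^{p/2-\alpha p}$.
\end{enumerate}
The positive constants $C_1,C_2$ are universal, and $C(\alpha,p)$ depends on $\alpha$ and $p$ alone.
\end{theorem}

The sharp constant in (i) comes from the next proposition.

\begin{proposition}\label{pro:main}
Every $\xi\in\cS(\infty)$ is integrable. If $\xi\in\cS(v)$ with $v<\infty$, then $\E|\xi-\E\xi|^p\leq N_pv^{p/2}$ for all $p\geq1$.
\end{proposition}

\begin{proof}
Let $\xi\in\cS(\infty)$, $\eps>0$ and $f=\rho_{\xi,\eps}$. Being integrable, $f$ takes a value below $f(0)$ on each side of the origin. Being log-concave, it then decays at least exponentially in both directions. So $\xi+\sqrt\eps\,\cN$ has all moments, and hence so does $\xi$.

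Suppose now that $\xi\in\cS(v)$ with $v<\infty$. Put $m=\E\xi$, $g(u)=\phi_{v+\eps}(u-m)$ and $\psi(u)=|u-m|^p$. The densities $f$ and $g$ have the same mean, so
\begin{equation}\label{equ:affine}
\int L\,(f-g)=0\qquad\text{for every affine function }L.
\end{equation}
We claim that $\int\psi f\leq\int\psi g$. Since $\log(f/g)$ is concave, $J=\{f>g\}$ is an open interval. If $J$ is empty, then $f=g$ and the claim holds. If $J$ were unbounded, some affine function would be positive on $J$ and nonpositive off $J$, contradicting \eqref{equ:affine}. In the remaining case, let $L$ be the affine function that agrees with $\psi$ at the two endpoints of $J$. By convexity, $\psi\leq L$ on $J$ and $\psi\geq L$ off $J$. Hence
\[
\int\psi\,(f-g)=\int(\psi-L)(f-g)\leq0,
\]
as claimed. Jensen's inequality, applied conditionally on $\xi$, now gives
\[
\E\,\psi(\xi)\leq\E\,\psi(\xi+\sqrt\eps\,\cN)=\int\psi f\leq\int\psi g=N_p(v+\eps)^{p/2}.
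\]
Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2} (i)]
Apply Lemma~\ref{lem:main} to the pairs $(\gamma_n,\bH_n)$ of Definition~\ref{def:LC}, with the functionals $z_j(t)$ and $z_j(t)-z_j(s)$. By \eqref{equ:closed},
\[
\cL_j(t)\in\cS(\infty)\qquad\text{and}\qquad \cL_j(t)-\cL_j(s)\in\cS(|t-s|).
\]
Proposition~\ref{pro:main} gives the integrability and the moment bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2} (ii)]
Both $\cL_j$ and, by (i), $\hat\cL_j$ are continuous in probability. Their difference is deterministic, so it is continuous. Hence
\[
f(t)=(b-a)^{-1/2}\hat\cL_j(a+(b-a)t),\qquad t\in[0,1],
\]
has continuous paths. The supremum in (ii) equals
\[
M=\sup_{0\leq s<t\leq1}\frac{|f(t)-f(s)|}{\sqrt{(t-s)\log(2/(t-s))}}.
\]
Put $D_{n,k}=f(k2^{-n})-f((k-1)2^{-n})$ and
\[
W=\sum_{n\geq0}4^{-n}\sum_{k=1}^{2^n}\exp\big(2^nD_{n,k}^2/4\big).
\]
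By (i) and a power series expansion, each exponential has mean at most $\E e^{\cN^2/4}=\sqrt2$. Thus $\E W\leq2\sqrt2$. Moreover $W\geq2$ and $W$ dominates each of its terms, so
\[
D_{n,k}^2\leq4\cdot2^{-n}(\log W+n\log4)\leq8(n+1)2^{-n}\log W.
\]
Given $s<t$, let $\delta=t-s$ and choose $m\geq0$ with $2^{-m-1}<\delta\leq2^{-m}$. Let $s_n,t_n$ be the results of rounding $s,t$ down to multiples of $2^{-n}$. Then $t_m-s_m\in\{0,2^{-m}\}$, while $s_n-s_{n-1}$ and $t_n-t_{n-1}$ lie in $\{0,2^{-n}\}$. Telescoping, and using $m+r+1\leq(m+1)(r+1)$, we get
\[
|f(t)-f(s)|\leq2\sum_{n\geq m}\sqrt{8(n+1)2^{-n}\log W}\leq2c_0\sqrt{8(m+1)2^{-m}\log W},
\]
where $c_0=\sum_{r\geq0}\sqrt{(r+1)2^{-r}}<\infty$. Since $(m+1)2^{-m}\leq2\delta\log_2(2/\delta)$, this yields $C_2M^2\leq\log W$ with $C_2=(\log2)/(64c_0^2)$. Therefore
\begin{equation}\label{equ:M}
\E e^{C_2M^2}\leq2\sqrt2,
\end{equation}
and Markov's inequality gives (ii) with $C_1=2\sqrt2$.
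\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2} (iii)]
With $M$ as above and $c_\alpha=\sup_{0<\delta\leq1}\delta^{1/2-\alpha}\sqrt{\log(2/\delta)}<\infty$, we have $\|\hat\cL_j\|_{\alpha,[a,b]}\leq c_\alpha(b-a)^{1/2-\alpha}M$. By \eqref{equ:M}, $\E M^p$ is bounded in terms of $p$ alone.
\end{proof}

It remains to prove Lemma~\ref{lem:main}. For this we need to integrate out one Gaussian variable.

\begin{lemma}\label{lem:integrate}
If $\Phi:\R^d\times\R\to\R$ is convex, then $x\mapsto-\log\E e^{-\Phi(x,\cN)}$ is finite and convex.
\end{lemma}

\begin{proof}
Fix $x_0,x_1\in\R^d$. For $\theta\in[0,1]$ let $f_\theta(y)=e^{-\Phi((1-\theta)x_0+\theta x_1,\,y)}\phi_1(y)$. This function is positive and log-concave. It is bounded and integrable because $\Phi$ has an affine minorant. Put $m_\theta=(\sup f_0)^{1-\theta}(\sup f_1)^\theta$, and consider the intervals $J_\theta(r)=\{f_\theta>rm_\theta\}$. For $0<r<1$, both $J_0(r)$ and $J_1(r)$ are nonempty, and log-concavity of $e^{-\Phi(x,y)}\phi_1(y)$ in $(x,y)$ gives
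\[
J_\theta(r)\supset(1-\theta)J_0(r)+\theta J_1(r).
\]
The right side is an interval of length $(1-\theta)|J_0(r)|+\theta|J_1(r)|$. Integrating over $r\in(0,1)$, we obtain
\[
\frac{\int f_\theta}{m_\theta}\geq(1-\theta)\frac{\int f_0}{m_0}+\theta\frac{\int f_1}{m_1}\geq\left(\frac{\int f_0}{m_0}\right)^{1-\theta}\left(\frac{\int f_1}{m_1}\right)^{\theta}.
\]
The factors $m_\theta$, $m_0$, $m_1$ cancel, and what remains is the asserted convexity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By \eqref{equ:sup}, the weights $\exp(-\max_{i\leq n}A_i)$ decrease to $e^{-\bH}$, and they are dominated by $e^{-A_1}\in L^1(\gamma)$. The corresponding probability measures thus converge to $\mu_{\gamma,\bH}$ in total variation. By \eqref{equ:closed}, we may assume that $\bH=\max_{i\leq n}A_i$.

Let $Z$ have law $\gamma$, and fix $\eps>0$. The variable $Y=\lambda(Z)+\sqrt\eps\,\cN$ is normal, with some mean $m$ and variance $v+\eps$. It is jointly Gaussian with $A_1(Z),\dots,A_n(Z)$. Given $Y=u$, the latter vector therefore has the law of $(c_iu+d_i+\langle e_i,G\rangle)_{i\leq n}$. Here $G$ is a standard Gaussian vector in $\R^n$, and $c_i,d_i\in\R$ and $e_i\in\R^n$ do not depend on $u$. Set
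\[
\Phi(u,y)=\max_{i\leq n}\,(c_iu+d_i+\langle e_i,y\rangle).
\]
Now reweight the joint law of $(Z,\cN)$ by $e^{-\bH(Z)}$. Then $Z$ acquires the law $\mu_{\gamma,\bH}$, while $\cN$ remains standard normal and independent of $Z$. Computing the new density of $Y$ in two ways gives, for $z$ with law $\mu_{\gamma,\bH}$,
\[
\rho_{\lambda(z),\eps}(u)=\mathrm{const}\cdot\phi_{v+\eps}(u-m)\,\E e^{-\Phi(u,G)}.
\]
The function $\Phi$ is convex, so $n$ applications of Lemma~\ref{lem:integrate} show that the last factor is log-concave in $u$. In particular both sides are continuous, and the identity holds for every $u$. Since $e^{u^2/(2(v+\eps))}\phi_{v+\eps}(u-m)$ is the exponential of an affine function, $\lambda(z)\in\cS(v)$.
\end{proof}

\section{$\beta$-Dyson Brownian Motion}\label{sec:3}

In this section $\beta\geq2$, and $X^x$ denotes the solution to \eqref{equ:DBM} started at $x$. All solutions are driven by the same $B$.

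\begin{proposition}\label{prop:DBM}
For every $x_*\in\overline{\W}^N$, the process $X^{x_*}$ belongs to $\LC^+$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:DBM}, Theorem~\ref{thm:2} applies with $\Lambda=\llbracket1,N\rrbracket$ and $I=[0,\infty)$.
\end{proof}

The drift in \eqref{equ:DBM} is the gradient of the concave function $U(x)=\frac\beta2\sum_{i<j}\log(x_i-x_j)$ on $\W^N$. Write $S=\sum_{i<j}(x_i-x_j)^{-2}$. Then $\Delta U=-\beta S$. Also $|\nabla U|^2=\beta^2S/2$, because the cross terms belonging to any three distinct indices sum to zero. Hence
\[
V:=\tfrac12\big(\Delta U+|\nabla U|^2\big)=\tfrac14\beta(\beta-2)S
\]
is convex on $\W^N$. This is the only use of the assumption $\beta\geq2$. The next lemma is a localized form of the Girsanov formula in \cite[Lemma 3.2]{Wu}.

\begin{lemma}\label{lem:Girsanov}
Let $x\in\W^N$ and $T>0$. Let $Q\subset\W^N$ be compact and convex, and suppose that $X^x$ stays in $Q$ during $[0,T]$ with positive probability. Conditioned on this event, $X^x|_{[0,T]}$ has law $\mu_{\gamma,\bH}$ for an admissible pair $(\gamma,\bH)$.
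\end{lemma}

\begin{proof}
Choose $\tilde U\in C_c^\infty(\R^N)$ equal to $U$ on a neighborhood of $Q$, and solve $d\tilde X=\nabla\tilde U(\tilde X)\,dt+dB$ with $\tilde X(0)=x$. By uniqueness for Lipschitz equations, $\tilde X$ and $X^x$ agree until they leave that neighborhood. They therefore stay in $Q$ during $[0,T]$ on the same event, and they coincide on it.

Let $\gamma$ be the law on $[0,T]$ of $N$-dimensional Brownian motion started at $x$. By Girsanov's theorem for a bounded drift, followed by It\^o's formula, the law of $\tilde X|_{[0,T]}$ has density
\[
\exp\left(\tilde U(z(T))-\tilde U(x)-\frac12\int_0^T\big(\Delta\tilde U+|\nabla\tilde U|^2\big)(z(t))\,dt\right)
\]
with respect to $\gamma$. The conditional law in question is thus proportional to $e^{-\bH}\gamma$, where
\[
\bH(z)=\begin{cases}-U(z(T))+\int_0^TV(z(t))\,dt,& z([0,T])\subset Q,\\ \infty,&\text{otherwise}.\end{cases}
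\]
The set $\{z:z([0,T])\subset Q\}$ is closed and convex, and $\bH$ is continuous and convex on it. It has positive $\gamma$-measure by our hypothesis. So $(\gamma,\bH)$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:DBM}]
Take $x^{(n)}\in\W^N$ converging to $x_*$, and write $X^{(n)}$ for the solution started at $x^{(n)}$. For $t>0$, concavity of $U$ gives
\[
\frac{d}{dt}|X^{(n)}-X^{x_*}|^2=2\big\langle X^{(n)}-X^{x_*},\,\nabla U(X^{(n)})-\nabla U(X^{x_*})\big\rangle\leq0.
\]
Hence $X^{(n)}\to X^{x_*}$ uniformly in time.

Almost surely $X^{(n)}([0,n])$ is a compact subset of $\W^N$. It therefore lies in the compact convex set
\[
Q_r=\{x\in\R^N:\ |x|\leq r,\ x_i-x_{i+1}\geq1/r\text{ for all }i<N\}
\]
once $r$ is large. Choose $r_n$ so that $X^{(n)}([0,n])\subset Q_{r_n}$ with probability at least $1-2^{-n}$. Conditioning on this event changes the law of $X^{(n)}|_{[0,n]}$ by at most $2^{-n}$ in total variation. By Lemma~\ref{lem:Girsanov}, the conditioned law is $\mu_{\gamma_n,\bH_n}$ for an admissible pair on $\llbracket1,N\rrbracket\times[0,n]$. The finite-dimensional distributions of these laws converge to those of $X^{x_*}$, as Definition~\ref{def:LC} requires.
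\end{proof}

\end{document}
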